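\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bG}{\mathsf{G}}
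\newcommand{\bP}{\mathsf{P}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\baselineskip=16pt
\parskip=5pt

\title[Severi degrees in imprimitive classes]{Severi degrees of K3 and abelian surfaces in imprimitive classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the integral curves of given geometric genus through general points in imprimitive classes on K3 and abelian surfaces of Picard rank one. For very general K3 surfaces we obtain closed formulas in divisibility two and three, in every positive genus. For abelian surfaces we obtain a closed formula in every divisibility and genus. The K3 case rests on an interpretation of the Bryan--Leung numbers, valid in all divisibilities, as weighted counts of possibly reducible and non-reduced curves. The weights are Euler characteristics of moduli spaces of sheaves. We evaluate them using covering spaces and degeneration to the normal cone.
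\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $S$ be a complex projective K3 or abelian surface with $\NS(S)=\BZ L$, where $L$ is ample, and let $\ell=L^2$. For $g,m\geq 1$ the \emph{Severi degree}
\[ v_{g,m}\in\BZ_{\geq 0} \]
is the number of integral curves of class $mL$ and geometric genus $g$ which pass through $g$ general points of $S$. Every curve is counted once.

For $m=1$ these numbers were predicted by G\"ottsche~\cite{Go}, extending the formula of Yau and Zaslow~\cite{YZ} for rational curves, and were computed by Bryan and Leung~\cite{BL1,BL2}. For $m>1$ the universal node polynomials~\cite{KST,Tz} apply when the number of nodes is small. In general, the reduced Gromov--Witten invariants also receive contributions from reducible curves and multiple covers, so they differ from the Severi degrees. Gathmann~\cite{Ga} determined these contributions for rational curves in $|2L|$ on a double plane. See~\cite{LL} for invariants of genus one and divisibility two, and~\cite{De} for a recent survey. We know of no earlier formula for $v_{g,m}$ in all genera for any $m>1$.

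\subsection{K3 surfaces}
Let $\Phi(q)=\sum_{j\geq1}j\,\sigma_1(j)\,q^j$ and define the Bryan--Leung numbers by
\[ \sum_{n\geq 0}N_g(n)\,q^n=\Phi(q)^g\prod_{j\geq1}(1-q^j)^{-24}\,. \]
The curves in $|mL|$ have arithmetic genus $m^2\ell/2+1$. Consider the polynomials
\[ \bP_m(x)=\sum_{g\geq0}N_g\Big(\frac{m^2\ell}{2}+1\Big)\frac{x^g}{g!}\,,\qquad \bA(x)=\bP_1(x)=\sum_{g\geq0}a_g\frac{x^g}{g!}\,, \]
and set
\begin{align*}
\bV_2&=\bP_2+\frac18\bA(16x)-\frac{\ell}{2}\bA^2-\frac98a_0-3a_1x\,,\\
\bV_3&=\bP_3+\frac1{27}\bA(81x)-2\ell\,\bA\bV_2-\frac{\ell^2}{2}\bA^3-\ell\Big(\frac32a_0+6a_1x\Big)\bA-4a_1x\,.
\end{align*}

\begin{theorem}\label{thm:K3}
Let $S$ be a K3 surface with $\Pic(S)=\BZ L$ and let $g\geq1$.
\begin{enumerate}[label=(\roman*)]
\item $v_{g,2}$ is the coefficient of $x^g/g!$ in $\bV_2$.
\item If the rational curves in $|L|$ are nodal, then $v_{g,3}$ is the coefficient of $x^g/g!$ in $\bV_3$.
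\end{enumerate}
\end{theorem}

By a theorem of Chen~\cite{Ch}, the hypothesis in (ii) holds for the very general polarized K3 surface of every degree. We assume nothing about the singularities of rational curves in $|2L|$, or about the way in which two rational curves meet. We do not obtain a formula for K3 surfaces when $m\geq4$. The obstacle is described in Remark~\ref{rem:four}.

The first two terms of $\bV_2$ and $\bV_3$ are the values which the multiple cover formula of Oberdieck and Pandharipande~\cite{OP16} predicts for the Gromov--Witten invariants. In~\cite{OP26} that formula is deduced from a conjectural Gromov--Witten/Pairs correspondence in families. Our proof of Theorem~\ref{thm:K3} does not use it.

\subsection{Abelian surfaces}
Write $[q^n]$ for the coefficient of $q^n$, and let
\[ \bG_m(x)=\sum_{g\geq2}\frac{x^g}{(g-1)!}\sum_{k\mid m}k^{4g-3}\,\big[q^{m^2\ell/2k^2}\big]\Phi(q)^{g-1}\,. \]

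\begin{theorem}\label{thm:ab}
Let $S$ be an abelian surface with $\NS(S)=\BZ L$. For every $m\geq1$,
\[ \sum_{g}v_{g,m}\frac{x^g}{g!}=-\frac{1}{\ell m^2}\,[u^m]\exp\Big(-\ell m\sum_{j\geq1}j\,\bG_j(x)\,u^j\Big)\,. \]
\end{theorem}

This case is easier, because $S$ contains no rational or elliptic curves. The series $\bG_m$ is the Gromov--Witten series, by the work of Bryan--Leung~\cite{BL2} and Blomme~\cite{Bl}. What remains is to remove the reducible curves.

\subsection{A weighted count}
Let $S$ be a K3 surface. We write a member of $|mL|$ as a cycle $\gamma=\sum k_iC_i$, where the $C_i$ are distinct integral curves of geometric genus $g_i$. We call $g(\gamma)=\sum g_i$ the \emph{genus} of $\gamma$.

In Definition~\ref{def:weight} we attach to $\gamma$ a weight $e(\gamma)$. Up to normalization, it is the Euler characteristic of the moduli space of stable sheaves on $\gamma$ modulo the Jacobians of the components. Theorem~\ref{thm:K3} is deduced from the following result, which holds in every divisibility.

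\begin{theorem}\label{thm:weighted}
Let $S$ be a K3 surface with $\Pic(S)=\BZ L$, let $m\geq1$ and $n=m^2\ell/2+1$. If $\Lambda\subset|mL|$ is a general linear subspace of codimension $g$, with $0\leq g\leq n$, then
\[ N_g(n)=\sum_{\substack{\gamma\in\Lambda\\ g(\gamma)=g}}\frac{e(\gamma)}{\prod_ik_i^{g_i}}\,. \]
\end{theorem}

For $g=0$ this is the argument of Yau--Zaslow and Beauville~\cite{YZ,Be}; see Wu~\cite{Wu} for imprimitive classes. For $g>0$ we replace the Euler characteristic of the moduli space of sheaves by another Chern number. Its value follows from a theorem of Cao, Oberdieck and Toda~\cite{COT}, who also observed the agreement with the Bryan--Leung series.

\subsection{Plan of the paper}
Section~\ref{sec:families} contains the general position statements that we need. In Section~\ref{sec:sheaves} we define the weights and evaluate the Chern number. Section~\ref{sec:loc} localizes this number and proves Theorem~\ref{thm:weighted}. The weights which occur for $m\leq3$ are computed in Section~\ref{sec:local}. Theorems~\ref{thm:K3} and~\ref{thm:ab} are proved in Section~\ref{sec:proofs}, and compared with classical counts in Section~\ref{sec:examples}.

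\section{Equigeneric families}\label{sec:families}

In this section $S$ is a K3 or an abelian surface. The following facts are standard, see~\cite{DS}.

\begin{lemma}\label{lem:family}
Let $V$ be an irreducible locally closed family of integral curves of geometric genus $g$ on $S$. Then $\dim V\leq g$. Assume that $\dim V=g\geq1$, and let $\nu\colon\wt C\to S$ be the normalization of a general member.
\begin{enumerate}[label=(\roman*)]
\item The map $\nu$ is an immersion.
\item If $Z\subset S$ is a fixed reduced curve, then $\nu$ is transverse to $Z$, that is, the divisor $\nu^*Z$ is reduced.
\item If $S$ is a K3 surface, then $\deg V$ is the number of members of $V$ through $g$ general points.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $V$ we may normalize its members simultaneously. At a general point, the tangent space of $V$ injects into the space of sections of the normal sheaf of $\nu$ modulo torsion~\cite{DS}. This sheaf is $\omega_{\wt C}(-\Delta)$, where $\Delta$ is the ramification divisor. The bound on $\dim V$ follows.

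If equality holds and $g\geq1$, then $\Delta=0$, because $\omega_{\wt C}$ has no base points. The tangent space is then $H^0(\omega_{\wt C})$, so the map from the universal normalized curve to $S$ is a submersion along $\wt C$. The preimage of the singular locus of $Z$ has codimension two and misses the general fiber. The preimage of the smooth locus of $Z$ is smooth, and (ii) follows from generic smoothness.

The variety of members of $\overline V$ with $g$ marked points has dimension $2g$, and a subvariety of smaller dimension does not dominate $S^g$. Hence a member through general points $x_1,\ldots,x_g$ is general in $V$, and the $x_j$ are general on it. In particular
\begin{equation}\label{eq:points}
H^0\big(\omega_{\wt C}(-x_1-\cdots-x_g)\big)=0\,.
\end{equation}
So the $g$ hyperplanes defined by the points meet $\overline V$ transversally, which proves (iii).
\end{proof}

It follows that the cycles of a given class and of genus $a$ form a constructible set of dimension at most $a$. We call a cycle \emph{good} if the normalization of each component of positive genus is an immersion and is transverse to the union of the other components.

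A \emph{type} of genus $g$ is an unordered collection of pairs $(V_i,k_i)$. Here $V_i$ is a $g_i$-dimensional component of the locus of integral curves of genus $g_i$ in some class, $\sum g_i=g$, and no zero-dimensional $V_i$ is repeated. The cycles of this type are the sums $\sum k_iC_i$ with distinct $C_i\in V_i$. A general one is good by Lemma~\ref{lem:family}.

Thus there are finitely many cycles of a given class and of genus at most $g$ through $g$ general points. They are good of genus $g$, and $C_i$ contains exactly $g_i$ of the points. On a K3 surface, the number of those of a given type is
\begin{equation}\label{eq:type}
\frac{1}{|\Aut|}\,\frac{g!}{\prod_ig_i!}\,\prod_i\deg V_i\,,
\end{equation}
where $\Aut$ is the symmetry group of the collection.

In the same way, the cycles of genus at most $g$ in a general linear subspace $\Lambda$ of codimension $g$ are good of genus $g$. The summation map $\prod V_i\to|mL|$ pulls $\CO(1)$ back to $\boxtimes_i\,\CO(k_i)$. Therefore the number of cycles of the given type in $\Lambda$ is $\prod k_i^{g_i}$ times~\eqref{eq:type}.

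\section{Moduli of sheaves}\label{sec:sheaves}

In Sections~\ref{sec:sheaves}--\ref{sec:local}, $S$ is a K3 surface with $\Pic(S)=\BZ L$, and $n=m^2\ell/2+1$.

\subsection{Stable sheaves}
We only consider pure one-dimensional sheaves $F$ with $\chi(F)=1$. For any polarization, such a sheaf is semistable if and only if it is stable, if and only if
\begin{equation}\label{eq:stable}
\chi(Q)\geq1\quad\text{for every nonzero pure quotient }Q\text{ of }F\,.
\end{equation}
Let $M$ be the moduli space of these sheaves in class $mL$. It is fine, and it is a projective hyperk\"ahler manifold deformation equivalent to $S^{[n]}$, see~\cite{Yo}. Let
\[ \pi\colon M\to|mL|\cong\BP^n \]
be the Fitting support map, and let $M_\gamma$ be its fiber over $\gamma$.

The group $\Pic^0(\gamma)$ acts on $M_\gamma$ by tensor product. It surjects onto the abelian variety
\[ J(\gamma)=\Pic^0(\wt\gamma)\,,\qquad\wt\gamma=\bigsqcup_i\wt C_i\,, \]
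of dimension $g(\gamma)$.

\begin{lemma}\label{lem:stab}
The stabilizer of any $F\in M_\gamma$ has finite image in $J(\gamma)$.
\end{lemma}

\begin{proof}
The pullback of $F$ to $\wt C_i$, modulo torsion, is a vector bundle of some rank $r>0$. If $F\otimes P\cong F$, taking determinants shows that $P^{\otimes r}$ is trivial on $\wt C_i$.
\end{proof}

\subsection{Weights}
Let a compact torus $K$ act real-analytically, with finite stabilizers, on a complex projective variety, and let $Z$ be an invariant constructible subset. Let $Z_H\subset Z$ be the set of points with stabilizer $H$. The orbifold Euler characteristic of the quotient is
\[ \chi_K(Z)=\sum_H\frac{\chi_c(Z_H/K)}{|H|}\,. \]
All these sets are subanalytic. The usual calculus of Euler characteristics gives the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item $\chi_K$ is additive. It is preserved by a constructible equivariant map all of whose fibers have Euler characteristic $1$.
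\item If $Z$ maps equivariantly to $K/K_0$, with $K_0$ finite and with fiber $Z_0$, then $\chi_K(Z)=\chi_c(Z_0)/|K_0|$.
\item If the action on $Z$ extends to a torus $K'\supset K$ of larger dimension, still with finite stabilizers, then $\chi_K(Z)=0$.
\end{enumerate}
For (E3), note that $Z_H/K$ is a union of orbits of $K'/K$, and these are tori of positive dimension.

The map $H^1(\gamma,\BZ)\to H^1(\wt\gamma,\BZ)$ is surjective. We fix a splitting. It defines a subtorus
\[ K\subset H^1(\gamma,\BR)/H^1(\gamma,\BZ) \]
of the group of unitary flat line bundles on $\gamma$, which maps isomorphically to $J(\gamma)$. By Lemma~\ref{lem:stab}, $K$ acts on $M_\gamma$ with finite stabilizers. All our statements hold for every choice of splitting.

\begin{definition}\label{def:weight}
The \emph{weight} of $\gamma=\sum k_iC_i$ is
\[ e(\gamma)=\chi_K(M_\gamma)\prod_ik_i^{2g_i}\,. \]
\end{definition}

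\subsection{A Chern number}
Let $\CF$ be a universal sheaf on $S\times M$, let $p$ be the projection to $M$, and let $C\in|L|$. Define classes in $H^2(M,\BQ)$ by
\[ f=\pi^*c_1\big(\CO(1)\big)\,,\qquad\theta=-c_1(Rp_*\CF)+\frac1{m\ell}\,c_1\big(Rp_*(\CF\otimes^{\mathbf L}\CO_C)\big)\,. \]
The two complexes have ranks $1$ and $m\ell$. Hence $\theta$ does not change when $\CF$ is twisted by a line bundle from $M$.

\begin{lemma}\label{lem:theta}
The pullback of $\theta$ under any orbit map $K\cong J(\gamma)\to M_\gamma$ is $\sum k_i\Theta_i$, where $\Theta_i$ is the theta class of $\wt C_i$. In particular,
\[ \int_K\theta^{g(\gamma)}=g(\gamma)!\,\prod_ik_i^{g_i}\,. \]
\end{lemma}

\begin{proof}
By d\'evissage, the class of $F$ in the Grothendieck group of $\gamma$ is a sum of pushforwards of classes of rank $k_i$ on $\wt C_i$. The orbit is the family obtained by tensoring $F$ with a Poincar\'e bundle on $\gamma\times\Pic^0(\gamma)$. We normalize this bundle at one point of $\gamma$. Since $\gamma$ is connected, its restriction to $\{z\}\times\Pic^0(\gamma)$ then has trivial first Chern class for every $z$. By Grothendieck--Riemann--Roch on the curves $\wt C_i$, the first term of $\theta$ contributes $\sum k_i\Theta_i$ and the second contributes zero.
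\end{proof}

Let $\mathsf q$ be the Beauville--Bogomolov form of $M$. The theorem of Cao, Oberdieck and Toda~\cite{COT} on the Fujiki constants of the Chern classes of $S^{[n]}$ states that, for $0\leq k\leq n$ and $\alpha\in H^2(M,\BQ)$,
\begin{equation}\label{eq:COT}
\int_Mc_{2n-2k}(M)\,\alpha^{2k}=\frac{(2k)!}{k!\,2^k}\,N_k(n)\,\mathsf q(\alpha)^k\,.
\end{equation}

\begin{lemma}\label{lem:chern}
For $0\leq g\leq n$ and $i>0$,
\[ \int_Mc_{2n-2g}(M)\,f^g\theta^g=g!\,N_g(n)\,,\qquad\int_Mc_{2n-2g-i}(M)\,f^{g+i}\theta^g=0\,. \]
\end{lemma}

\begin{proof}
We have $\mathsf q(f)=0$, since $f^{2n}=0$. The case $k=n$ of~\eqref{eq:COT} then gives
\[ \int_Mf^n\alpha_1\cdots\alpha_n=n!\,\prod_j\mathsf q(f,\alpha_j)\,. \]
By Lemma~\ref{lem:theta}, $\theta$ is a principal polarization on a smooth fiber, so $\mathsf q(f,\theta)^n=1$. Taking $\alpha_1=\theta$ and the other $\alpha_j$ ample shows that $\mathsf q(f,\theta)>0$. Hence $\mathsf q(f,\theta)=1$.

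Now apply~\eqref{eq:COT} to $\alpha=tf+\theta$, for which $\mathsf q(\alpha)=2t+\mathsf q(\theta)$. For $k=g$, the coefficient of $t^g$ gives the first formula. For $2k=2g+i$, the coefficient of $t^{g+i}$ vanishes because $g+i>k$. The odd Chern classes of $M$ vanish.
\end{proof}

\section{Localization}\label{sec:loc}

This section contains the proof of Theorem~\ref{thm:weighted}. We represent the Chern class of Lemma~\ref{lem:chern} as the obstruction to the independence of $g+1$ vertical vector fields.

\subsection{Vertical vector fields}
By Bertini's theorem, $Y=\pi^{-1}(\Lambda)$ is smooth of dimension $2n-g$. For any $s$, the Chern classes of $T_Y\otimes\pi^*\CO(s)$ are polynomials in $f$ and the $c_j(M)$, linear in the latter, and they agree with the Chern classes of $M$ modulo $f$. By Lemma~\ref{lem:chern},
\begin{equation}\label{eq:global}
\int_Yc_{2n-2g}\big(T_Y\otimes\pi^*\CO(s)\big)\,\theta^g=g!\,N_g(n)\,.
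\end{equation}

Let $\CC\to\Lambda$ be the universal curve, and let $\CE$ be the vector bundle on $\Lambda$ with fibers $H^1(\CO_\gamma)$. It is the Lie algebra of the relative Picard group. The tensor action gives a map
\[ \pi^*\CE\to T_Y \]
with image in the kernel of $d\pi$. The vector fields defined by local sections of $\CE$ commute.

Stratify $|mL|$ so that the curves $\wt\gamma$ form a smooth family over each stratum. A stratum of genus $a$ meets $\Lambda$ in dimension at most $a-g$. Over it, the spaces $H^1(\CO_{\wt\gamma})$ form a quotient bundle of $\CE$ of rank $a$.

Choose $s$ such that $\CE(s)$ is globally generated, and choose general sections $\xi_0,\ldots,\xi_g$. Their images in a quotient bundle of rank $a$ are dependent in codimension $a-g$. Hence
\[ \Sigma=\big\{\gamma\in\Lambda\ \big|\ \xi_0,\ldots,\xi_g\text{ are dependent in }H^1(\CO_{\wt\gamma})\big\} \]
is finite. It contains all cycles of genus $g$ in $\Lambda$. At these cycles, $\xi_1,\ldots,\xi_g$ give a basis of $H^1(\CO_{\wt\gamma})$.

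By Lemma~\ref{lem:stab}, the induced sections of $T_Y\otimes\pi^*\CO(s)$ are independent outside $\pi^{-1}(\Sigma)$. For $\gamma\in\Sigma$, let $U\subset\Lambda$ be a small closed ball around $\gamma$, on which we trivialize $\CO(s)$. Then $Y_U=\pi^{-1}(U)$ is a manifold with boundary. The frame $\xi_0,\ldots,\xi_g$ on the boundary defines a relative Chern class
\[ c_\gamma\in H^{4n-4g}(Y_U,\partial Y_U;\BQ)\,, \]
and~\eqref{eq:global} becomes
\begin{equation}\label{eq:sum}
g!\,N_g(n)=\sum_{\gamma\in\Sigma}\int_{Y_U}c_\gamma\,\theta^g\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:weighted}}
Fix $\gamma\in\Sigma$ and let $a=g(\gamma)$. Since $\CC_U$ retracts onto $\gamma$, flat line bundles on $\gamma$ extend to $\CC_U$. Thus the action of $K$ extends to a fiberwise action on $Y_U$. It is generated by holomorphic sections of $\CE$ over $U$, so it preserves the vector fields $\xi_j$. For small $U$ its stabilizers are finite. It follows that $c_\gamma$ lifts to $K$-equivariant cohomology, and is therefore pulled back from the orbifold $Y_U/K$. This orbifold has real dimension $4n-2g-2a$.

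\noindent\textbf{Case 1.} If $a>g$, the degree of $c_\gamma$ exceeds this dimension. Hence $c_\gamma=0$.

\noindent\textbf{Case 2.} Let $a=g$. For small $U$, the fields $\xi_1,\ldots,\xi_g$ are independent on all of $Y_U$. Then $c_\gamma$ is the Euler class of $T_Y/\langle\xi_1,\ldots,\xi_g\rangle$ relative to the boundary section $\xi_0$.

We compare this bundle with the tangent bundle of $Y_U/K$. Identify the Lie algebra $\mathfrak k$ of $K$ with $H^1(\CO_{\wt\gamma})$. There are two real linear maps
\[ \beta_0,\beta_1\colon\mathfrak k\to H^0(U,\CE) \]
whose composition with the evaluation in $H^1(\CO_{\wt\gamma})$ is the identity. The map $\beta_0$ is the derivative of the action of $K$, and $\beta_1$ takes values in the complex span of $\xi_1,\ldots,\xi_g$. Put $\beta_\tau=(1-\tau)\beta_0+\tau\beta_1$. By Lemma~\ref{lem:stab}, each $\beta_\tau$ with $\tau\in[0,1]$ induces an injection $\mathfrak k\to T_Y$ at all points of $M_\gamma$. For small $U$ the same holds on $Y_U$. The quotients $N_\tau$ form a family of oriented $K$-equivariant bundles, from $N_0=T_{Y_U/K}$ to $N_1=T_Y/\langle\xi_1,\ldots,\xi_g\rangle$.

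Let $\eta$ be a $K$-invariant outward vector field along $\partial Y_U$. Vertical vectors are tangent to the boundary. Hence $\eta$ is nowhere zero in each $N_\tau$, and the segment from $\xi_0$ to $\eta$ does not meet zero in $N_1$. So $c_\gamma$ is the Euler class of $T_{Y_U/K}$ relative to $\eta$. By the Poincar\'e--Hopf theorem for orbifolds~\cite{Sa}, its degree is the orbifold Euler characteristic of $Y_U/K$. Since $Y_U$ retracts equivariantly onto $M_\gamma$, this number is $\chi_K(M_\gamma)$. Integrating first along the orbits and using Lemma~\ref{lem:theta}, we find
\[ \int_{Y_U}c_\gamma\,\theta^g=g!\,\chi_K(M_\gamma)\prod_ik_i^{g_i}=\frac{g!\,e(\gamma)}{\prod_ik_i^{g_i}}\,. \]
Substituting in~\eqref{eq:sum} proves the theorem.\qed

\section{Local contributions}\label{sec:local}

\subsection{Reduction to trees}
The \emph{incidence graph} of $\gamma$ has one vertex for each component, one vertex for each singular point of $\gamma_\red$, and one edge for each branch at a singular point. A covering of this graph determines an \'etale covering of $\gamma$, and of the formal completion of $S$ along $\gamma$.

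A \emph{lift} of $\gamma$ to such a covering is an effective divisor with proper connected support whose pushforward is $\gamma$. A lift $\gamma'$ has a moduli space $M_{\gamma'}$ of stable sheaves with cycle $\gamma'$ and $\chi=1$. Lemma~\ref{lem:stab} and Definition~\ref{def:weight} apply to it without change.

A \emph{tree over $\gamma$} is a lift to the covering given by the universal covering of the graph, taken up to deck transformations. A locally injective map from a tree to a graph lifts to an embedding in the universal covering. So a tree over $\gamma$ is a collection of copies of the components, with multiplicities, glued without cycles along distinct branches of $\gamma_\red$ at common points. We call it \emph{admissible} if it contains only one copy of each component of positive genus.

The following reduction adapts the covering arguments of Toda~\cite{To} and Weist~\cite{We}.

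\begin{proposition}\label{prop:trees}
We have $e(\gamma)=\sum_Te(T)$, where $T$ runs over the admissible trees over $\gamma$.
\end{proposition}

\begin{proof}
The torus $K$ of $\gamma$ acts on the moduli space of every lift, with finite stabilizers. We first prove
\begin{equation}\label{eq:trees}
\chi_K(M_{\gamma'})=\sum_{T\text{ over }\gamma'}\chi_K(M_T)
\end{equation}
for every lift $\gamma'$. There is nothing to show if the graph of $\gamma'$ is a tree.

Otherwise, choose a primitive class in the first cohomology of the graph. It defines an infinite cyclic covering, and a circle $S^1$ of flat line bundles which are trivial on the normalization. By Lemma~\ref{lem:stab}, $K\times S^1$ acts with finite stabilizers outside the fixed locus of $S^1$. By (E3) we may restrict to this fixed locus. For a large prime $N$, it equals the fixed locus of an element $P\in S^1$ of order $N$.

Let $\rho$ be the $N$-fold covering defined by $P$. If $F$ is stable and $F\otimes P\cong F$, we can rescale the isomorphism so that its $N$-th power is the identity. Then $F=\rho_*F'$, and $F'$ is stable by~\eqref{eq:stable}. The sheaf $F'$ is unique up to deck transformations, because $\rho^*F$ is the direct sum of its translates. Conversely, if $F'$ is stable with $\chi=1$, then $\rho^*\rho_*F'$ is semistable. Hence $\rho_*F'$ is semistable, and so stable.

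The cycle of $F'$ is connected and has at most $m$ components. For large $N$ the deck group acts freely on such cycles, and their orbits correspond to the lifts $\gamma''$ to the infinite cyclic covering, up to deck transformations. Thus
\[ \chi_K(M_{\gamma'})=\sum_{\gamma''}\chi_K(M_{\gamma''})\,. \]
Either $\gamma''$ has more components than $\gamma'$, or it is obtained from $\gamma'$ by separating some branches, and then its graph has smaller first Betti number. The trees over $\gamma'$ are the disjoint union of the trees over the $\gamma''$. Since the number of components is at most $m$, equation~\eqref{eq:trees} follows by induction.

For a tree $T$ over $\gamma$, the group of unitary flat line bundles is $J(T)$, and it contains $K$. If $T$ is not admissible, then $J(T)$ has larger dimension, and $\chi_K(M_T)=0$ by (E3). If $T$ is admissible, then $K=J(T)$ and the factor $\prod k_i^{2g_i}$ is the same for $T$ and $\gamma$.
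\end{proof}

\subsection{Reduced curves}

\begin{lemma}\label{lem:glue}
A smooth reduced component has weight $1$. If a reduced tree $T=T_1+T_2$ is the union of two subtrees which meet in a node $z$ of $T$, then $e(T)=e(T_1)\,e(T_2)$.
\end{lemma}

\begin{proof}
The moduli space of a smooth curve is a torsor under its Jacobian, which gives the first claim.

A stable sheaf $F$ on $T$ is indecomposable, hence invertible at $z$. Its restrictions satisfy $\chi(F_1)+\chi(F_2)=2$. By~\eqref{eq:stable}, both have $\chi=1$ and both are stable.

Conversely, two stable sheaves $F_1,F_2$ glue to a sheaf $F$ which is unique up to isomorphism. A pure quotient $Q$ of $F$ is assembled from pure quotients $Q_i$ of $F_i$. We have $\chi(Q)=\chi(Q_1)+\chi(Q_2)-1$ if both supports contain $z$, and $\chi(Q)=\chi(Q_1)+\chi(Q_2)$ otherwise. So~\eqref{eq:stable} holds, and $M_T$ is in equivariant bijection with $M_{T_1}\times M_{T_2}$.
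\end{proof}

\begin{proposition}\label{prop:reduced}
Let $\gamma=C+Z$ be a good reduced cycle, where $C$ is a component of positive genus. Then
\[ e(\gamma)=\sum_{Z=Z_1+\cdots+Z_r}\ \prod_{j=1}^r(C\cdot Z_j)\,e(Z_j)\,, \]
where the sum runs over the partitions of the set of components of $Z$. In particular, $e(C)=1$.
\end{proposition}

\begin{proof}
Since $C$ is immersed, its copy in a tree over $\gamma$ is the smooth curve $\wt C$. The rest of the tree is a disjoint union of trees over the blocks $Z_j$ of a partition. Each is attached at one point of $\wt C$ lying over $Z_j$. By transversality there are $C\cdot Z_j$ such points, and each gives a node of the tree. Apply Proposition~\ref{prop:trees} and Lemma~\ref{lem:glue}.
\end{proof}

\subsection{Multiples of a smooth curve}
Let $C$ be a smooth component of genus $h$ in one of our coverings, and let $I$ be its ideal in the formal surface. The formal surface has trivial canonical bundle, so $I/I^2\cong\omega_C^{-1}$.

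Let $\mathcal H_k$ be the moduli space of stable trace-free Higgs bundles of rank $k$ on $C$ with fixed determinant of degree $1+k(h-1)$. For $k\geq2$ it is empty if $h=0$ and a point if $h=1$. For $h\geq2$ it is diffeomorphic to a twisted $\mathrm{SL}_k$-character variety, and
\[ \chi(\mathcal H_k)=\mu(k)\,k^{4h-3}\,, \]
where $\mu$ is the M\"obius function; see~\cite{HRV,Me}. We only use $k=2,3$, for which the Betti numbers go back to Hitchin~\cite{Hi} and Gothen~\cite{Got}.

We pass to Higgs bundles by the degeneration of Donagi, Ein and Lazarsfeld~\cite{DEL}. The analysis of the limit follows Simpson's argument for flat connections~\cite{Si}.

\begin{proposition}\label{prop:multiple}
We have $e(kC)=\chi(\mathcal H_k)$. In particular, for $k=2,3$,
\[ e(kC)=\begin{cases}0&\text{if }h=0\,,\\1&\text{if }h=1\,,\\-k^{4h-3}&\text{if }h\geq2\,.\end{cases} \]
\end{proposition}

\begin{proof}
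Consider the graded Rees algebra
\[ \CR=\bigoplus_{j\in\BZ}I^{-j}t^j\,,\qquad\deg t=1\,, \]
where $I^i=\CO$ for $i\leq0$. It is flat over $\BC[t]$, and $\CR/t=\Sym(\omega_C^{-1})$ is the algebra of functions on $T^*C$. The quotient of $\CR$ by the ideal generated by $\CR_{-k}$ defines a flat projective family over $\BA^1$ with a $\BG_m$-action. Its fiber over $1$ is $kC$. Its fiber over $0$ is $k$ times the zero section of $T^*C$.

Let $\CN\to\BA^1$ be the relative moduli space of stable sheaves of multiplicity $k$ with $\chi=1$. It is projective over $\BA^1$. It has a universal sheaf, which is $\BG_m$-equivariant once we normalize its determinant of cohomology to be trivial. Taking the limit as $t\to0$ defines a constructible $K$-equivariant map
\begin{equation}\label{eq:limit}
M_{kC}=\CN_1\to\CN_0^{\BG_m}\,.
\end{equation}
We claim that each fiber is an affine space.

A fixed point is a graded stable Higgs bundle $E$. The points of $\CN$ with limit $E$ form an affine scheme $\Spec B$, where $B$ is a non-negatively graded $\BC[t]$-algebra with $B_0=\BC$. It is cut out, in an invariant affine neighborhood of $E$, by the functions of degree at most $0$ which vanish at $E$.

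Let $B'$ be an Artinian algebra of the same kind. Graded $\BC[t]$-homomorphisms $B\to B'$ correspond to graded deformations of $E$ over $\CR\otimes_{\BC[t]}B'$ which are flat over $B'$ and annihilated by $\CR_{-k}$. The last condition is automatic. Indeed, $E$ is indecomposable, so it occupies at most $k$ consecutive degrees. A deformation is generated in these degrees and vanishes in all lower degrees.

Consider a small extension of $B'$ by an ideal of degree $j\geq1$. The obstruction to extending a graded deformation lies in the part of degree $-j$ of $\Ext^2_{T^*C}(E,E)$. This Ext group is the second hypercohomology of the complex
\[ \End(E)\to\End(E)\otimes\omega_C\,, \]
in which $\omega_C$ has degree $+1$. Since $E$ is simple, Serre duality shows that the trace identifies it with $H^1(\omega_C)$. It is therefore concentrated in degree $+1$, and all obstructions vanish. Hence $B$ is a polynomial ring over $\BC[t]$. Setting $t=1$ proves the claim.

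By (E1), the two sides of~\eqref{eq:limit} have the same $\chi_K$. The determinant maps $\CN_0^{\BG_m}$ to a Picard variety of $C$, on which $K$ acts through multiplication by $k$. The fiber is $\mathcal H_k^{\BG_m}$. By (E2),
\[ k^{2h}\chi_K(M_{kC})=\chi(\mathcal H_k^{\BG_m})=\chi(\mathcal H_k)\,.\qedhere \]
\end{proof}

\subsection{A double curve with a tail}

\begin{proposition}\label{prop:tail}
Let $T=2C+D$ be a tree, where $C$ and $D$ are smooth and meet transversally in one point $z$. Let $h$ be the genus of $C$. Then $e(T)=6$ if $h=1$, and $e(T)=0$ otherwise.
\end{proposition}

\begin{proof}
The ideal $\CJ$ of $Z=C+D$ in $\CO_T$ has square zero, and $\CJ\cong\omega_C^{-1}(-z)$. We stratify $M_T$ according to the action of $\CJ$. For the corresponding description of sheaves on a ribbon, see~\cite{CK}.

\noindent\textbf{Case 1.} Assume $\CJ F=0$. Then $F$ is an indecomposable torsion-free sheaf on the nodal curve $Z$. It is glued from a rank two bundle $E$ on $C$ and a line bundle $A$ on $D$ along a surjection $E_z\to A_z$. We have $\chi(E)+\chi(A)=2$. As in Lemma~\ref{lem:glue}, $F$ is stable if and only if $\chi(E)=\chi(A)=1$ and $E$ is stable. The gluing is a point of $\BP^1$.

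By (E2), the contribution to $e(T)$ is twice the Euler characteristic of the moduli space of stable rank two bundles with fixed odd determinant. This space is empty for $h=0$, is a point for $h=1$, and has Euler characteristic zero for $h\geq2$ by~\cite{Ne}. The contribution is $2$ if $h=1$, and $0$ otherwise.

In the remaining cases $\CJ F\neq0$. Let $F_0$ be the saturation of $\CJ F$, a line bundle on $C$. Then $Q=F/F_0$ is torsion-free of rank one on $Z$. Let $Q_C$ and $Q_D$ be its restrictions modulo torsion, and let $F_D\subset F$ be the largest subsheaf supported on $D$. The nonzero proper pure quotients of $F$ are $Q$, $Q_C$, $Q_D$ and $F/F_D$. As $\chi(Q)\geq\chi(Q_C)+\chi(Q_D)-1$, stability is equivalent to
\begin{equation}\label{eq:ineq}
c:=\chi(Q_C)\geq1\,,\qquad\chi(Q_D)\geq1\,,\qquad\chi(F_D)\leq0\,.
\end{equation}

\noindent\textbf{Case 2.} Assume that $Q$ is invertible. Multiplication gives a nonzero map $\CJ\otimes Q\to F_0$. Its divisor $\Delta$ has degree
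\[ d=\chi(F_0)-c+2h-1=2h+1-2c-\chi(Q_D)\,. \]
Given $Q$ and $\Delta$, the possible sheaves $F$ form a torsor under $H^1(Z,Q^{-1}\otimes F_0)$, since the obstruction lies in $H^2(Z,Q^{-1}\otimes F_0)=0$.

Choose coordinates at $z$ with $C=\{v=0\}$ and $D=\{u=0\}$. Let $j$ be the multiplicity of $z$ in $\Delta$. Locally, $F$ is generated by a lift $s$ of a generator of $Q$ and by a generator $s_0$ of $F_0$, with $uvs=u^js_0$. If $j=0$, then $F$ is invertible at $z$ and $F_D\cong Q_D(-2z)$. If $j>0$, then $F_D$ is generated by $vs-u^{j-1}s_0$ and $F_D\cong Q_D(-z)$. By~\eqref{eq:ineq} there are two possibilities:
\begin{itemize}
\item $\chi(Q_D)=1$ and $\Delta\in\Sym^d(C)$, with $d\leq2h-2$ even;
\item $\chi(Q_D)=2$ and $\Delta\in\Sym^d(C\setminus z)$, with $d\leq2h-3$ odd.
\end{itemize}

\noindent\textbf{Case 3.} Assume $Q=Q_C\oplus Q_D$. Then $F$ is the sum, amalgamated over $F_0$, of the preimage $F'$ of $Q_C$ and the preimage of $Q_D$. The latter is an extension of $Q_D$ by $F_0$, which does not split because $F$ is indecomposable. So it is the line bundle on $Z$ determined by $F_0$ and $Q_D$, and $F_D\cong Q_D(-z)$.

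Thus $F$ is determined by $F'$ and $Q_D$. By~\eqref{eq:ineq} we have $\chi(Q_D)=1$ and $\chi(F_0)=-c$. The sheaf $F'$ on $2C$ is given by $Q_C$, by the divisor $\Delta$ of the multiplication map $\omega_C^{-1}\otimes Q_C\to F_0$, and by a point of a torsor under $H^1(C,Q_C^{-1}\otimes F_0)$. Here $\Delta\in\Sym^d(C)$, and $d=2h-2-2c$ is even and at most $2h-4$.

In Cases 2 and 3 the torus $K$ acts simply transitively on the choices of $Q$ with fixed degrees. By (E1) and (E2), each stratum contributes $2^{2h}$ times the Euler characteristic of its space of divisors $\Delta$. For $h=0$ there are no strata. For $h=1$ there is only $d=0$ in Case 2, and $e(T)=2+4=6$. For $h\geq2$, Macdonald's formula gives the sum
\begin{multline*}
\sum_{\substack{d\leq2h-2\\ d\text{ even}}}\binom{2h-2}{d}-\sum_{\substack{d\leq2h-3\\ d\text{ odd}}}\binom{2h-1}{d}+\sum_{\substack{d\leq2h-4\\ d\text{ even}}}\binom{2h-2}{d}\\
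=2^{2h-3}-(2^{2h-2}-1)+(2^{2h-3}-1)=0\,.\qedhere
\end{multline*}
\end{proof}

\section{Proof of Theorems \ref{thm:K3} and \ref{thm:ab}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:K3}}
For $m\leq3$, the computations below show that the weight of a good cycle depends only on its type. By the last paragraph of Section~\ref{sec:families}, Theorem~\ref{thm:weighted} then takes the form
\begin{equation}\label{eq:master}
\bP_m(x)=\sum_{g\geq0}\frac{x^g}{g!}\sum_\gamma e(\gamma)\,,
\end{equation}
where $\gamma$ runs over the cycles of genus $g$ in $|mL|$ through $g$ general points. By~\eqref{eq:type}, distributing the points among the components amounts to multiplying exponential generating series.

We write $\equiv$ for equality up to a constant term, and put
\[ \bA_+=\bA-a_0\,,\qquad\bV_m^+=\sum_{g\geq1}v_{g,m}\frac{x^g}{g!}\,. \]
The letter $C$ will denote an integral curve of positive genus in $|L|$, and $R$ a rational curve in $|L|$.

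\noindent\textbf{Divisibility one.} All cycles are integral. By~\eqref{eq:master} and Proposition~\ref{prop:reduced},
\[ \bV_1^+=\bA_+\,,\qquad\sum_Re(R)=a_0\,. \]
The only admissible tree over $kC$ is $k\wt C$. By Proposition~\ref{prop:multiple}, for $k=2,3$ the cycles $kC$ contribute
\begin{equation}\label{eq:kC}
a_1x-\sum_{g\geq2}k^{4g-3}a_g\frac{x^g}{g!}\ \equiv\ (k+1)\,a_1x-\frac1{k^3}\bA(k^4x)
\end{equation}
to $\bP_k$.

\noindent\textbf{Divisibility two.} A cycle of positive genus is integral, or of the form $2C$, or of the form $C+C'$ with $C'\in|L|$. The last has weight $\ell\,e(C')$ by Proposition~\ref{prop:reduced}. Hence
\[ \bP_2\equiv\bV_2^++\ell\Big(\frac12\bA_+^2+a_0\bA_+\Big)+3a_1x-\frac18\bA(16x)\,. \]
Thus $\bV_2^+\equiv\bV_2$, which proves (i).

\noindent\textbf{Rational cycles in $|2L|$.} From now on, every $R$ is nodal. It has $\ell/2+1$ nodes and weight $1$, so there are $a_0$ such curves.

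The trees over $2R$ are $2\BP^1$, which has weight $0$, and one union of two copies of $\BP^1$ for each node. So $e(2R)=\ell/2+1$. The constant term of $\bV_2$ is
\[ b=\bP_2(0)-\frac\ell2a_0^2-a_0\,. \]
The constant term of~\eqref{eq:master} for $m=2$ therefore gives
\begin{equation}\label{eq:rational}
\sum_Ze(Z)=\bP_2(0)-\Big(\frac\ell2+1\Big)a_0=b+\ell\binom{a_0}{2}\,,
\end{equation}
where $Z$ runs over the reduced cycles of genus $0$ in $|2L|$. We will need only this sum, and not its individual terms.

\noindent\textbf{Divisibility three.} Besides the integral curves and the cycles $3C$, the good cycles of positive genus are the following.
\begin{enumerate}[label=(\alph*),itemsep=6pt]
\item An integral curve of positive genus in $|2L|$, together with a curve in $|L|$. The weight is $2\ell$, and the contribution is $2\ell\,\bV_2^+\bA$.

\item $C+Z$, with $Z\in|2L|$ reduced of genus $0$. By Proposition~\ref{prop:reduced}, the weight is $2\ell\,e(Z)$ if $Z$ is integral and $2\ell\,e(Z)+\ell^2$ otherwise. By~\eqref{eq:rational} the contribution is
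\[ \Big(2\ell b+3\ell^2\binom{a_0}{2}\Big)\bA_+\,. \]

\item Three distinct curves in $|L|$, at most one of them rational. By Proposition~\ref{prop:reduced} the weight is $3\ell^2$. The contribution is
\[ 3\ell^2\Big(\frac16\bA_+^3+\frac12a_0\bA_+^2\Big)\,. \]

\item $C+2R$. The trees with one double copy of $R$ have weight $0$ by Proposition~\ref{prop:tail}. The other admissible trees have weight $1$ by Lemma~\ref{lem:glue}. In $\binom\ell2$ of them, both copies of $R$ meet $\wt C$. In $\ell(\ell+2)$ of them, one copy meets $\wt C$ and the second is attached at one of the $\ell+2$ points of the first which lie over nodes. The contribution is
\[ \frac32(\ell^2+\ell)\,a_0\bA_+\,. \]

\item $2C+C'$, with $C'\in|L|$ of any genus. There are $\ell$ admissible trees, all of the form in Proposition~\ref{prop:tail}. The contribution is $6\ell\,a_1x\,\bA$.
\end{enumerate}

The terms in (b), (c) and (d) with the explicit factor $\ell^2$ add up to $\frac{\ell^2}{2}(\bA^3-a_0^3)$. Adding the other terms and~\eqref{eq:kC}, we obtain
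\[ \bP_3\equiv\bV_3^++2\ell\,\bA\bV_2+\frac{\ell^2}{2}\bA^3+\ell\Big(\frac32a_0+6a_1x\Big)\bA+4a_1x-\frac1{27}\bA(81x)\,. \]
Thus $\bV_3^+\equiv\bV_3$, which proves (ii).\qed

\begin{remark}\label{rem:four}
Theorem~\ref{thm:weighted} and Proposition~\ref{prop:trees} hold for all $m$. For $m=4$, however, one meets cycles $C+2R+R'$, and we do not know whether $R$ and $R'$ meet transversally. Weights are sensitive to this: two smooth rational curves which meet in two nodes have weight $2$, whereas two which are simply tangent have weight $3$. For $m=3$ the difficulty is absorbed by~\eqref{eq:rational}. We do not have such an identity for $m\geq4$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:ab}}
Let $S$ be an abelian surface with $\NS(S)=\BZ L$. Consider its reduced Gromov--Witten invariant of genus $g\geq2$ with $g$ point insertions. For a primitive class of square $2d$ it equals $g\,[q^d]\Phi^{g-1}$, by~\cite{BL2}. For the class $mL$, Blomme's multiple cover formula~\cite{Bl} expresses it as the sum over $k\mid m$ of $k^{4g-3}$ times the primitive invariant of square $m^2\ell/k^2$. In other words, it is the coefficient of $x^g/g!$ in $\bG_m$.

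We describe the stable maps $\varphi\colon X\to S$ of genus $g$ through $g$ general points. By Section~\ref{sec:families}, the image cycle is good of genus $g$. Every integral curve on $S$ has geometric genus at least $2$. By the Riemann--Hurwitz formula, the non-contracted components of $X$ are therefore the normalizations of distinct curves $C_1,\ldots,C_r$, the dual graph of $X$ is a tree, and the contracted components are rational.

No three of the $C_i$ meet, and no two of them meet at one of the given points. By stability, there are then no contracted components. So $X$ is obtained by gluing the curves $\wt C_i$ along a tree of transverse intersection points.

The map $\varphi$ is unramified, has no automorphisms, and has normal bundle $\omega_X$. Since $H^0(\omega_X)=\bigoplus_iH^0(\omega_{\wt C_i})$, equation~\eqref{eq:points} shows that $\varphi$ has no first order deformations through the given points. The moduli space of pointed stable maps is thus smooth of the reduced virtual dimension $2g$ at $\varphi$, and the evaluation map to $S^g$ is \'etale there. Each such map contributes $1$.

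Let $C_i$ have class $m_iL$, so that $C_i\cdot C_j=\ell m_im_j$. By the weighted form of Cayley's formula, the number of gluings is $\ell^{r-1}m^{r-2}\prod_im_i$. Put
\[ W(t)=\sum_{m\geq1}m\,t^m\sum_gv_{g,m}\frac{x^g}{g!}\,. \]
Summing over $r$, we find
\begin{equation}\label{eq:cayley}
\bG_m=\sum_{r\geq1}\frac{\ell^{r-1}m^{r-2}}{r!}\,[t^m]W(t)^r=\frac1{\ell m^2}\,[t^m]\,e^{\ell mW(t)}\,.
\end{equation}

It remains to invert this relation. Define $t(u)$ by $t=u\,e^{\ell W(t)}$. By Lagrange inversion and~\eqref{eq:cayley},
\[ [u^m]\,W(t(u))=\frac1m[t^{m-1}]\,W'(t)\,e^{\ell mW(t)}=m\,\bG_m\,. \]
Hence $\widehat W(u)=\sum_mm\,\bG_mu^m$ satisfies $\widehat W(u)=W(t)$ and $u=t\,e^{-\ell\widehat W(u)}$. The same computation with $-\ell$ in place of $\ell$ gives
\[ [t^m]\,W(t)=-\frac1{\ell m}\,[u^m]\,e^{-\ell m\widehat W(u)}\,, \]
which is the formula of the theorem.\qed

\section{Examples}\label{sec:examples}

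\begin{example}
Let $S$ be the double plane branched along a very general sextic. Then $\ell=2$ and $\bA=324+30x+x^2/2$. The members of $|2L|$ are the preimages of conics, and Theorem~\ref{thm:K3} gives:
\[
\begin{array}{c|ccccc}
g&1&2&3&4&5\\\hline
N_g(5)&49440&8728&900&48&1\\
v_{g,2}&29970&6312&720&42&1
\end{array}
\]
The number $42$ counts the conics through four points which are tangent to the sextic. It agrees with the number of ramification points of a pencil of degree $12$ on a curve of genus $10$. The number $720$ counts the bitangent conics through three points, and agrees with de Jonqui\`eres' formula:
\[ 4\Big(\binom{10}{2}+9\cdot10+\binom{10}{2}\Big)=720\,. \]
The constant term of $\bV_2$ is $176256-324^2-324=70956$. This is Gathmann's number of conics which are five-fold tangent to the sextic~\cite{Ga}.
\end{example}

\begin{example}
Let $(S,L)$ be a very general principally polarized abelian surface. Then $\bG_1=x^2$, and for $m=2$ the formula of Theorem~\ref{thm:ab} is $\bG_2-x^4$. In genus $4$ the Gromov--Witten invariant is $72$, and
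\[ v_{4,2}=72-24=48\,. \]
The singular members of $|2L|$ correspond to the planes through one of the $16$ nodes of the Kummer quartic and to its tangent planes. The first kind gives the integral curves of genus $4$. The second kind gives the unions of two translates of the theta divisor. Among these unions, $3\cdot2\cdot2=12$ pass through four general points, and each can be glued in two ways. This accounts for the difference $24$.
\end{example}

\end{document}
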